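\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\Re{{\rm Re\,}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[The optimal exponent in the openness theorem]
{The optimal exponent in the openness theorem for plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a negative plurisubharmonic function $u$ in the unit ball we determine, in terms of the integral of $e^{-u}$, exactly which powers of $e^{-u}$ must be integrable over a smaller ball. We also find the extremal functions, and the exact order of the uniform estimates at the critical exponent.
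\end{abstract}
\maketitle

\section{Introduction}

Let $u\leq 0$ be plurisubharmonic in the unit ball $B$ of $\C^n$, and normalize Lebesgue measure so that $|B|=1$. Berndtsson proved in \cite{B13} that if $A:=\int_Be^{-u}$ is finite, then $e^{-pu}$ is integrable over $B/2$ for $p=1+\delta_n/A$, with $\delta_n>0$ a dimensional constant. This settled the openness conjecture of Demailly and Koll\'ar, \cite{DK}, which was known in dimension 2 from \cite{FJ}. Guan and Zhou then proved the strong openness conjecture, \cite{GZ1}, and made it effective, \cite{GZ2}.

To our knowledge, the best exponent so far comes from an inequality of Guan, \cite{Guan}. Put
$$
\Omega(t):=\{z;\, u(z)\leq -t\},
$$
and let $c_a(u)$ be the supremum of all $q$ such that $e^{-qu}$ is integrable near $a$. If $K$ is the Bergman kernel, then
\be\label{guan}
|\Omega(t)|\geq e^{-c_a(u)t}/K(a,a).
\ee
Multiplying by $e^t$ and integrating, one finds that $e^{-pu}$ is integrable over $rB$ when
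\be\label{old}
p<1+(1-r^2)^{n+1}/(A-1);
\ee
see also \cite{BG}, \cite{GY} and \cite[Theorem 3.2]{XZ}. This is sharp at the centre of the ball. It turns out not to be sharp for any $r>0$, so in particular not for $B/2$.

Here we find the optimal exponent, for all $n$, $r$ and $A$. For $0\leq r<1$ and $p>1$ let
\be\label{Phi}
w_k(r):=\binom{n+k}{k}r^{2k}(1-r^2)^{n+1},\qquad
\Phi_r(p):=1+\sum_{k=0}^\infty\frac{w_k(r)}{(k+1)p-1}.
\ee
The $w_k(r)$ sum to 1, and $\Phi_r$ decreases from $\infty$ to 1. For $a\neq0$ in $B$ let
$$
g_a(z):=\log\frac{|\langle z-a,a\rangle|^2}{|\langle z-a,a\rangle|^2+|a|^2(1-|a|^2)(1-|z|^2)}.
$$
This is the Green function of $B$ with poles along the complex hyperplane through $a$ orthogonal to $a$, cf.\ \cite{LS}.

\begin{thm}\label{main}
Let $0<r<1$, and let $u\leq0$ be plurisubharmonic in $B$ with $1<\int_Be^{-u}<\infty$. Define $p>1$ by
\be\label{defp}
\Phi_r(p)=\int_Be^{-u}.
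\ee
If $n\geq2$, then
$$
\int_{rB}e^{-pu}<\infty.
$$
In any dimension, $e^{-qu}$ is integrable over $rB$ for some $q>p$, unless $u=g_a/p$ with $|a|=r$. The exponent is best possible: whenever $q>p>1$, there is a plurisubharmonic $u\leq 0$ which satisfies \eqref{defp} and has $\int_{rB}e^{-qu}=\infty$.
\end{thm}

The bound \eqref{old} corresponds to keeping only the term $k=0$ in \eqref{Phi}. The other terms can matter a great deal. For $r=1/2$, the ratio of our exponent to the one in \eqref{old} tends to $\frac4n((4/3)^n-1)$ as $A$ tends to 1.

Once the exponent is known, one would like to know how large the integrals can be. The answer involves a second exponent,
$$
\gamma:=(n-1)\,\frac{\sum_k k\,w_k(r)\,((k+1)p-1)^{-2}}{\sum_k(k+1)\,w_k(r)\,((k+1)p-1)^{-2}}.
$$
We write $X\asymp Y$ if $X/Y$ lies between two positive constants that depend only on $n$, $r$ and $p$.

\begin{thm}\label{uniform}
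Let $0<r<1$ and $p>1$. Let $\F$ be the class of plurisubharmonic functions $u\leq0$ in $B$ with $\int_Be^{-u}\leq\Phi_r(p)$. Then
\be\label{envelope}
\sup_{u\in\F}|\Omega(t)\cap rB|\asymp t^{-\gamma}e^{-pt},\qquad t\geq1.
\ee
The integrals $\int_{rB}e^{-pu}$ are bounded over $\F$ if and only if $\gamma\geq1$. If $\gamma<1$, then
\be\label{blowup}
\sup_{u\in\F}\int_{rB}e^{-(p-\delta)u}\asymp\frac{\delta^{\gamma-1}}{1+\gamma\log(1/\delta)},\qquad 0<\delta\leq1/2.
\ee
\end{thm}

Both cases occur. We have $\gamma<1$ if $n\leq2$ or if $p$ is close to 1, while $\gamma>1$ if $r$ and $p$ are fixed and $n$ is large.

Behind Theorem \ref{main} lies an improvement of \eqref{guan} that holds in any bounded pseudoconvex domain $D$. For $a$ in $D$ put $W_{-1}(a)=0$ and, for $k\geq 0$,
$$
W_k(a):=\min\Big\{\int_D|h|^2;\ h \text{ holomorphic in } D,\ h=1+O(|z-a|^{k+1})\Big\}.
$$

\begin{thm}\label{volume}
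Let $u\leq0$ be plurisubharmonic in $D$ and assume that $c=c_a(u)$ is finite. Then, for all $t>0$,
\be\label{vol}
|\Omega(t)|\geq\sum_{k=0}^\infty\big(W_k(a)-W_{k-1}(a)\big)e^{-(k+1)ct}.
\ee
If $D=B$ the coefficients are $w_k(|a|)$, and equality holds for all $t$ when $u=g_a$.
\end{thm}

Since $W_0(a)=1/K(a,a)$, the first term of \eqref{vol} is \eqref{guan}.

Our starting point is Berndtsson's idea of comparing a positively curved family of $L^2$-norms with a flat one. In \cite{B13} the function 1 is split in two by a spectral projection, and what is used about the main piece is that it has no zeros in $B/2$. In section 2 we keep the whole spectral measure instead. A function within distance less than $W_k(a)^{1/2}$ of 1 vanishes at $a$ to order at most $k$, so it cannot be very small on a set of given volume near $a$. This produces the $k$th term in \eqref{vol}. Theorems \ref{volume} and \ref{main} are proved in section 3. In section 4 we take into account also the diameter of the sublevel sets, which is where $\gamma$ comes from.

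\section{Hermitean norms and Toeplitz operators}

Let $D$ be a bounded pseudoconvex domain, with Lebesgue measure normalized so that $|D|=1$. We write $H$ for the space of square integrable holomorphic functions in $D$, and $\|\cdot\|$ for its norm. Let $u\leq0$ be plurisubharmonic in $D$. For $s>0$ and $0<y<1$ we put
$$
\tau_s(y):=\inf\Big\{\int_{\Omega(s)}|h|^2;\ h\in H,\ \|1-h\|^2\leq y\Big\}.
$$
All three theorems rest on the next proposition.

\begin{prop}\label{key}
If $0<t\leq s$, then
$$
|\Omega(t)|\geq\int_0^1\tau_s(y)^{t/s}dy.
$$
\end{prop}

The proof uses the positivity theorem \cite[Theorem 1.1]{B09}, in the following form (cf.\ \cite[Theorem 2.3]{B13}).

\begin{thm}[Berndtsson]\label{positive}
Let $U$ be a domain in $\C$ and $v$ a bounded plurisubharmonic function on $U\times D$. Let $\zeta\mapsto\xi_\zeta$ be a holomorphic map from $U$ to the dual of $H$. Then
$$
\zeta\mapsto\log\sup_{h\neq 0}\frac{|\xi_\zeta(h)|^2}{\int_D|h|^2e^{-v(\zeta,\cdot)}}
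$$
is subharmonic.
\end{thm}

In \cite{B09} the weight is smooth, and the general case follows by the usual regularization. By locally uniform approximation we may take $\xi_\zeta$ to be a polynomial in $\zeta$ whose coefficients are finite combinations of point evaluations. If $D$ is exhausted by smooth pseudoconvex domains, with smooth plurisubharmonic weights decreasing to $v$, the corresponding suprema decrease to the one above by a normal families argument.

For a measurable subset $E$ of $D$, the Toeplitz operator $T_E$ on $H$ is defined by $\langle T_Eh,h\rangle=\int_E|h|^2$. Thus $0\leq T_E\leq1$. The next lemma is an operator version of the comparison in the proof of \cite[Theorem 3.3]{B13}. We prove it with dual norms, in the spirit of \cite{BL}. Recall the L\"owner--Heinz inequality: if $0\leq S\leq T$ are bounded operators and $0<\theta\leq1$, then $S^\theta\leq T^\theta$.

\begin{lma}\label{operator}
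If $E\subset\Omega(s)$ and $0<t\leq s$, then $T_{\Omega(t)}\geq T_E^{t/s}$.
\end{lma}

\begin{proof}
Fix $N>0$ and let $\|h\|_t^2=\int_D|h|^2e^{-N\max(u+t,0)}$. Then $\|\cdot\|_0=\|\cdot\|$, and $\|h\|_s=\|e^{-s\Lambda/2}h\|$ for some bounded self-adjoint operator $\Lambda$. Given $g$ in $H$ with $\|g\|=1$, put
$$
\xi_\zeta(h)=\langle e^{-\zeta\Lambda/2}h,g\rangle .
$$
The norm of $\xi_\zeta$ with respect to $\|\cdot\|_{\Re\zeta}$ is continuous and bounded in the strip $0\leq\Re\zeta\leq s$, and it is at most 1 on the boundary. Its logarithm is subharmonic by Theorem \ref{positive}, so the norm is at most 1 in the whole strip. Taking the supremum over $g$ we get
$$
\|h\|_t^2\geq\langle e^{-t\Lambda}h,h\rangle .
$$
Since $e^{-s\Lambda}\geq T_E$, we have $e^{-t\Lambda}\geq T_E^{t/s}$. Finally, $\|h\|^2_t$ tends to $\int_{\Omega(t)}|h|^2$ as $N\to\infty$.
\end{proof}

We can now prove Proposition \ref{key}. Let $T=T_{\Omega(s)}$, and let $\mu$ be its spectral measure for the vector 1. This is a probability measure on $[0,1]$. It is the image of Lebesgue measure on $(0,1)$ under the map
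$$
\lambda(y):=\min\{\lambda\geq0;\ \mu((\lambda,1])\leq y\}.
$$
The spectral projection $h$ of 1 associated to $[0,\lambda(y)]$ satisfies $\|1-h\|^2\leq y$ and $\langle Th,h\rangle\leq\lambda(y)$. Hence $\tau_s(y)\leq\lambda(y)$, and by the lemma
$$
|\Omega(t)|\geq\langle T^{t/s}1,1\rangle=\int_0^1\lambda(y)^{t/s}dy\geq\int_0^1\tau_s(y)^{t/s}dy.
$$
\qed

\subsection{Integrals over small sets}

To estimate $\tau_s$ from below we need an inequality of Remez type. The use of divided differences in its proof is borrowed from the real variable theory of sublevel sets, see \cite{CCW}.

\begin{lma}\label{remez}
Let $L$ be a compact subset of $D$. There is a constant $C\geq 1$, depending only on $L$ and $D$, with the following property. Let $k\geq0$ and $0<\eta\leq1$, and let $h$ in $H$ satisfy
$$
\|1-h\|^2\leq W_k(a)-\eta\quad\text{for all } a\in L.
$$
If $E\subset L$ is measurable and has diameter at most $\sqrt\epsilon$, then
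$$
\int_E|h|^2\geq C^{-(k+1)^2}\eta^{(2n+2)(k+1)}\,|E|^{k+1}\,\epsilon^{-(n-1)k}.
$$
\end{lma}

\begin{proof}
We may assume that $|E|>0$. The constants $C_i$ below depend only on $L$ and $D$. Note that $W_k\leq1$, so $\|h\|\leq2$.

Let $a\in L$ and let $P$ be the Taylor polynomial of $h$ of degree $k$ at $a$. By the definition of $W_k$ we have $\|1-h+P\|^2\geq W_k(a)$, so
$$
\sup_D|P|\geq\|P\|\geq\sqrt{W_k(a)}-\sqrt{W_k(a)-\eta}\geq\eta/2.
$$
As $D$ is bounded, there are therefore $j\leq k$ and a unit vector $e$ such that the derivative in the direction $e$ satisfies
$$
|\partial_e^jh(a)|/j!\geq b:=\eta\,C_1^{-k-1}.
$$
By the Cauchy estimates, the gradient of $\partial_e^jh/j!$ is bounded by $C_2^{k+1}$ in a fixed neighbourhood of $L$. Hence $\partial_e^jh/j!$ differs from its value at $a$ by at most $b/2$ in the ball $U\subset D$ with centre $a$ and radius $\rho=\eta\,C_3^{-k-1}\leq 1$.

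The radius does not depend on $a$, and $L$ is covered by at most $C_4\rho^{-2n}$ such balls. So we can choose $a$ in such a way that $E'=E\cap U$ satisfies
\be\label{Eprime}
|E'|\geq\rho^{2n}|E|/C_4.
\ee
Define $M$ by $M^2|E'|=2\int_E|h|^2$. The subset $S$ of $E'$ where $|h|\leq M$ has volume at least $|E'|/2$, and its orthogonal projection along $e$ lies in a ball of radius $\sqrt\epsilon$ in $\C^{n-1}$. By Fubini's theorem, some complex line parallel to $e$ meets $S$ in a set of area at least
$$
|E'|\,\epsilon^{-(n-1)}/C_5=:\pi(k+1)\ell^2 .
$$
Here $\ell\leq1$, since $\rho\leq1$. This set cannot be covered by $k$ discs of radius $\ell$, so it contains $j+1$ points with mutual distances at least $\ell$.

Let $x_0,\dots,x_j$ be these points, in a coordinate $x$ on the line with $\partial/\partial x=\partial_e$. The divided difference
$$
\sum_i\frac{h(x_i)}{\prod_{l\neq i}(x_i-x_l)}
$$
has modulus at most $(k+1)M\ell^{-k}$. By the Hermite--Genocchi formula it is also an average of $\partial_e^jh/j!$ over the convex hull of the points, so its modulus is at least $b/2$. Thus
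$$
\int_E|h|^2=\frac{M^2|E'|}{2}\geq\frac{b^2|E'|}{8(k+1)^2}\Big(\frac{|E'|\,\epsilon^{-(n-1)}}{\pi C_5(k+1)}\Big)^k .
$$
Inserting \eqref{Eprime} and the values of $b$ and $\rho$, and using $k+1\leq2^k$, we get the lemma.
\end{proof}

\section{Volumes of sublevel sets and the proof of Theorem \ref{main}}

We begin with \eqref{vol}. Since $c=c_a(u)$, there are numbers $s_j\to\infty$ such that the sets $E_j=\Omega(s_j)\cap\{|z-a|<1/j\}$ satisfy
$$
|E_j|\geq e^{-(c+1/j)s_j}.
$$
Otherwise $e^{-qu}$ would be integrable near $a$ for some $q>c$.

The function $W_k$ is lower semicontinuous, by normal families. So if $y<W_k(a)$, there is $\eta>0$ such that $y\leq W_k-\eta$ on a closed ball $L$ around $a$. Lemma \ref{remez}, applied to $E_j$ with $\epsilon=1$, shows that $\tau_{s_j}(y)/|E_j|^{k+1}$ is bounded below by a positive constant for large $j$. Hence
\be\label{liminf}
\liminf_{j\to\infty}\tau_{s_j}(y)^{1/s_j}\geq e^{-(k+1)c}\quad\text{if } W_{k-1}(a)<y<W_k(a).
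\ee
By Proposition \ref{key} and Fatou's lemma,
\be\label{fatou}
|\Omega(t)|\geq\int_0^1\Big(\liminf_{j\to\infty}\tau_{s_j}(y)^{1/s_j}\Big)^tdy,
\ee
and \eqref{vol} follows. The rest of Theorem \ref{volume} is contained in the next subsection.

\subsection{Computations in the ball}

From now on $D=B$, so the reproducing kernel is $K_a(z)=(1-\langle z,a\rangle)^{-n-1}$. Write $z=(z_1,z')$ and let $a=(\rho,0)$ with $0\leq\rho<1$. The map
$$
\zeta=\phi(z)=\frac{(\rho-z_1,\,-\sqrt{1-\rho^2}\,z')}{1-\rho z_1}
$$
is an involution of $B$ that takes $a$ to 0, and
\be\label{moebius}
1-|z|^2=\frac{(1-\rho^2)(1-|\zeta|^2)}{|1-\rho\zeta_1|^2}.
\ee
Its real Jacobian is $|J|^2$, where
$$
J(\zeta)=\frac{(1-\rho^2)^{(n+1)/2}}{(1-\rho\zeta_1)^{n+1}}=(1-\rho^2)^{(n+1)/2}\sum_k\binom{n+k}{k}\rho^k\zeta_1^k .
$$
Since $\|\zeta_1^k\|^2=\binom{n+k}k^{-1}$, the $k$th term of $J$ has squared norm $w_k(\rho)$. The unitary map $h\mapsto(h\circ\phi)J$ takes 1 to $J$, and the order of vanishing at $a$ to the order of vanishing at 0. Homogeneous polynomials of different degrees are orthogonal, so
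$$
W_k(a)=w_0(|a|)+\dots+w_k(|a|).
$$
The derivative of this sum with respect to $x=|a|^2$ telescopes to $-(n+k+1)\binom{n+k}kx^k(1-x)^n$. Thus $W_k(a)$ is a decreasing function of $|a|$. We also have
\be\label{Phiint}
\Phi_r(p)=1+\int_0^\infty e^t\sum_kw_k(r)e^{-(k+1)pt}dt
=1+\int_0^\infty e^{(1-p)t}\Big(\frac{1-r^2}{1-r^2e^{-pt}}\Big)^{n+1}dt,
\ee
so $\Phi_r(p)$ is continuous and strictly decreasing in each of $r$ and $p$.

Next we introduce a family of examples. For $\alpha>1$ and $\beta\geq0$ let
$$
u_{\rho,\alpha,\beta}(z):=\inf\{x\leq0;\ |\zeta_1|^2e^{-\alpha x}+|\zeta'|^2e^{-\beta x}\leq1\},\qquad\zeta=\phi(z).
$$
The inequality defines a convex set in the variables $(\log|\zeta_1|,\log|\zeta'|,x)$. So $u_{\rho,\alpha,\beta}$ is a convex increasing function of $\log|\zeta_1|$ and $\log|\zeta'|$, and hence plurisubharmonic. In the variable $\zeta$ its sublevel sets are ellipsoids, and integration of $|J|^2$ over them gives
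\be\label{exvol}
|\Omega(t)|=\sum_kw_k(\rho)e^{-((k+1)\alpha+(n-1)\beta)t}.
\ee
Therefore
\be\label{exint}
\int_Be^{-u_{\rho,\alpha,\beta}}=1+\sum_k\frac{w_k(\rho)}{(k+1)\alpha+(n-1)\beta-1}.
\ee
For $\rho>0$ we have
$$
g_a=\log\frac{|z_1-\rho|^2}{|z_1-\rho|^2+(1-\rho^2)(1-|z|^2)}=\log\frac{|\zeta_1|^2}{1-|\zeta'|^2}=\alpha\, u_{\rho,\alpha,0}.
$$
As $c_a(g_a)=1$, formula \eqref{exvol} shows that $g_a$ gives equality in \eqref{vol}. This completes the proof of Theorem \ref{volume}. Moreover, by \eqref{exint},
\be\label{gint}
\int_Be^{-g_a/p}=\Phi_{|a|}(p).
\ee

\subsection{End of the proof of Theorem \ref{main}}

We first check optimality. Given $q>p$, we can choose $|a|<r$ close to $r$ and $p<p'<q$ with $\Phi_{|a|}(p')=\Phi_r(p)$. By \eqref{gint} the function $u=g_a/p'$ satisfies \eqref{defp}, and $e^{-qu}$ is not integrable near $a$.

Consider next the exceptional functions, say with $a=(r,0)$. We have $e^{-g_a}\leq1+|z_1-r|^{-2}$, and the slice of $rB$ over $z_1$ has volume $O(|z_1-r|^{n-1})$. So $e^{-g_a}$ is integrable over $rB$ if $n\geq2$.

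Now let $u$ satisfy \eqref{defp}. If $c_a(u)>p$ for all $|a|\leq r$, then by compactness $e^{-qu}$ is integrable over $rB$ for some $q>p$. It remains to prove that if $c:=c_a(u)\leq p$ at some point with $|a|\leq r$, then $|a|=r$ and $u=g_a/p$.

By \eqref{vol} and \eqref{Phiint} we have $c>1$ and
$$
\Phi_r(p)=1+\int_0^\infty e^t|\Omega(t)|dt\geq\Phi_{|a|}(c)\geq\Phi_r(p).
$$
Hence $|a|=r$ and $c=p$, and equality holds in \eqref{vol} for almost all $t$. By \eqref{fatou}, equality then holds in \eqref{liminf} for almost all $y$. After a rotation $a=(r,0)$.

Put $v=pu$, which is strictly negative by the maximum principle. For $1<\lambda<2$, let $H_\lambda$ be the space of all $f$ in $H$ such that $|f|^2e^{-\lambda v}$ is integrable near $a$. It is a closed subspace, since ideals of germs are closed under uniform convergence near $a$. Its elements vanish at $a$, since $c_a(v)=1$. We use \cite[Proposition 2.1]{Guan}, which for the negative weight $\lambda v$ says that
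\be\label{guan2}
{\rm dist}(h,H_\lambda)^2\leq e^{t}\int_{\{\lambda v<-t\}}|h|^2,\qquad h\in H,\quad t\geq0.
\ee

Take $y$ between $W_0(a)$ and $W_1(a)$ with equality in \eqref{liminf}. Along a subsequence there are $h_j$ with $\|1-h_j\|^2\leq y$ and
$$
\int_{\Omega(s_j)}|h_j|^2\leq e^{-(2-o(1))ps_j}.
$$
By \eqref{guan2} with $t=\lambda ps_j$, the distance from $h_j$ to $H_\lambda$ tends to zero. So ${\rm dist}(1,H_\lambda)^2\leq y$. Letting $y$ decrease to $W_0(a)$, we find $f$ in $H_\lambda$ with $\|1-f\|^2\leq W_0(a)=1/K_a(a)$. But $1-f$ equals 1 at $a$, so it must be $K_a/K_a(a)$. That is,
$$
f=1-\Big(\frac{1-r^2}{1-rz_1}\Big)^{n+1}.
$$
Since $r>0$, near $a$ this function is $z_1-r$ times a unit. Thus $v$ satisfies the assumptions of the following lemma.

\begin{lma}\label{rigid}
Let $v$ be plurisubharmonic in $B$, and put $a=(r,0)$ and $x=z_1-r$. Assume that $c_a(v)\leq1$, and that $|x|^2e^{-\lambda v}$ is integrable near $a$ for $1<\lambda<2$. Then $v-\log|x|^2$ extends to a plurisubharmonic function in $B$.
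\end{lma}

\begin{proof}
The theorems of Siu, Skoda and Nadel used here can be found in \cite{Dem}. By Siu's decomposition $v=\nu\log|x|^2+v'$, where $\nu\geq0$ and $v'$ is plurisubharmonic, with Lelong number zero on a dense subset of $\{x=0\}$. We must show that $\nu\geq1$, so suppose that $\nu<1$.

Let $\Gamma$ be the set of $(\alpha,\lambda)$ in $\R^2$ such that $|x|^{2\alpha-2}e^{-\lambda v'}$ is integrable near $a$. It is convex by H\"older's inequality. Its closure contains $(0,0)$ and $(1,0)$, and by assumption also $2(1-\nu,1)$.

Fix $m>1/(1-\nu)$. The multiplier ideal sheaf of $mv'$ is coherent (Nadel), and it is trivial where the Lelong number of $v'$ is zero (Skoda). Hence there is a holomorphic germ $f$ at $a$, not identically zero on $\{x=0\}$, such that $|f|^2e^{-mv'}$ is integrable near $a$.

We claim that for some $\beta>0$ the function $|x|^{2\alpha-2}|f|^{-2\beta}$ is integrable near $a$ for all $\alpha>0$. This is clear if $f(a)\neq0$. Otherwise $n\geq 2$, and after a linear change of $z'$ the germ $f$ is a unit times a Weierstrass polynomial in $z_2$, of degree $N$ say. If $\beta N<1$, the integral of $|f|^{-2\beta}$ in $z_2$ is bounded uniformly in the other variables, and the claim follows.

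H\"older's inequality, applied to these two functions with weights $\beta/(1+\beta)$ and $1/(1+\beta)$, shows that $(\beta+\alpha,\beta m)/(1+\beta)$ lies in $\Gamma$. So the closure of $\Gamma$ contains a positive multiple of $(1,m)$. This point and $(1,0)$ lie strictly on opposite sides of the line through $(0,0)$ and $2(1-\nu,1)$. Therefore $(1-\nu,1)$ is an interior point of $\Gamma$. Then $(1-\lambda\nu,\lambda)\in\Gamma$ for some $\lambda>1$, which means that $e^{-\lambda v}$ is integrable near $a$. This contradicts $c_a(v)\leq1$.
\end{proof}

In the coordinates $\zeta=\phi(z)$, the lemma shows that for fixed $\zeta'$ the function $v-g_a$ is subharmonic in the disc $|\zeta_1|^2<1-|\zeta'|^2$. Since $v\leq0$ and $g_a$ tends to zero at the boundary of the disc, $v\leq g_a$. By \eqref{defp} and \eqref{gint}, $e^{-v/p}$ and $e^{-g_a/p}$ have the same integral. Hence $v=g_a$ almost everywhere, and then everywhere, as both are plurisubharmonic. This proves Theorem \ref{main}.
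\qed

\section{Uniform estimates and the proof of Theorem \ref{uniform}}

In this section all constants depend only on $n$, $r$ and $p$. We abbreviate
$$
w_k=w_k(r),\quad W_k=w_0+\dots+w_k,\quad I_k=(W_{k-1},W_k),\quad d_k=(k+1)p-1.
$$
For $u$ in $\F$ we put
$$
E_t=\Omega(t)\cap rB,\qquad G(t)=e^{pt}|E_t|.
$$
All the upper bounds will come from one inequality, which relates two levels of $u$.

\begin{prop}\label{two}
There are constants $0<\kappa<1$, $s_0\geq 2$ and $C$ such that, for $u$ in $\F$ and $s_0\leq s\leq s'$,
$$
G(s)^{1-\kappa}\,G(s')^{\kappa s/s'}\leq Cs^{-\gamma}.
$$
\end{prop}

Lemma \ref{remez} is strongest when much of $E_s$ lies in a set of small diameter. Part (a) of the next lemma takes over when this is not the case, and part (b) brings in the second level.

\begin{lma}\label{extra}
(a) If $\|1-h\|^2\leq w_0+\eta$, then any two points $z$, $\tilde z$ of $rB$ where $|h|\leq\eta$ satisfy $|z-\tilde z|^2\leq12\eta/w_0^2$.

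(b) If $0<s\leq s'$ and $y\leq w_0/4$, then $\tau_s(y)\geq(w_0/4)\,|E_{s'}|^{s/s'}$.
\end{lma}

\begin{proof}
Note that $\|K_z\|^2\leq1/w_0$ for $z$ in $rB$. In (a) we therefore have
$$
\|1-h-w_0K_z\|^2\leq(w_0+\eta)-2w_0(1-\eta)+w_0\leq3\eta,
$$
and the same for $\tilde z$. So $w_0^2\|K_z-K_{\tilde z}\|^2\leq12\eta$. Testing against linear functions gives $\|K_z-K_{\tilde z}\|\geq|z-\tilde z|$.

For (b) we may assume $|E_{s'}|>0$. Let $g$ be the mean of $K_z$ over $z$ in $E_{s'}$, so that $\langle h,g\rangle$ is the mean of $h$ over $E_{s'}$. Then $1\leq\|g\|^2\leq1/w_0$. If $\Pi$ is the orthogonal projection on $\C g$, the Cauchy--Schwarz inequality gives $T_{E_{s'}}\geq|E_{s'}|\,\Pi$. By Lemma \ref{operator} and the L\"owner--Heinz inequality,
$$
T_{\Omega(s)}\geq|E_{s'}|^{s/s'}\,\Pi.
$$
Since $\|\Pi1\|=1/\|g\|\geq\sqrt{w_0}$, we have $\|\Pi h\|^2\geq w_0/4$ whenever $\|1-h\|^2\leq w_0/4$.
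\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
We may assume $|E_{s'}|>0$. Suppose that $f$ is an integrable function on $(0,1)$ such that
\be\label{minorant}
\log\tau_s(y)+(k+1)ps\geq f(y)\quad\text{for } y\in I_k,\ k\geq 0.
\ee
By Proposition \ref{key} and the inequality $e^x\geq1+x$, we have for $t\leq s$
$$
e^t|\Omega(t)|\geq\sum_ke^{-d_kt}\Big(w_k+\frac ts\int_{I_k}f\Big).
$$
Since $u\in\F$, the integral of the left hand side over $(0,s)$ is at most $\sum w_k/d_k$. With $m_k=\int_0^ste^{-d_kt}dt$ this gives
\be\label{linear}
\sum_km_k\int_{I_k}f\leq s\sum_k\frac{w_ke^{-d_ks}}{d_k}\leq C.
\ee
Note that $m_k\leq m_0$, and that $m_k=d_k^{-2}(1+O(1/s))$ uniformly in $k$. So, if $s_0$ is large, the numbers $m_0$, $m_1$,
$$
X=\sum_k(k+1)w_km_k\quad\text{and}\quad Y=\sum_kk\,w_km_k
$$
lie between positive constants, and $(n-1)Y/X=\gamma+O(1/s)$.

We now construct $f$. Let $\epsilon$ be the smallest number of the form $2^i/s$, $i=0,1,\dots$, such that $E_s$ has a subset of diameter at most $\sqrt\epsilon$ and volume at least $|E_s|/2$. Then $1/s\leq\epsilon\leq8$. For $y$ in $I_k$ we apply Lemma \ref{remez} to this subset, with $L=r\overline B$ and $\eta=W_k-y$. This is allowed since $W_k(a)\geq W_k$ on $L$. We find that \eqref{minorant} is satisfied by
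$$
f_0(y)=(k+1)\log G(s)+k(n-1)\log(1/\epsilon)-R(y),
$$
where
$$
R(y)=C(k+1)^2+(2n+2)(k+1)\log\frac1{W_k-y}\geq0 .
$$
The function $R$ is integrable over $(0,1)$, since $w_k$ decays exponentially and $\log(1/w_k)=O(k+1)$. We obtain $f$ by changing $f_0$ on two intervals.

The first change is made only if $\epsilon>1/s$. Let $c_1=\min(w_0^2/24,\,w_1/8)$, so that $(w_0,w_0+c_1\epsilon)$ is contained in $I_1$. If $\|1-h\|^2\leq w_0+c_1\epsilon$, the part of $E_s$ where $|h|\leq c_1\epsilon$ has diameter at most $\sqrt{\epsilon/2}$, by Lemma \ref{extra}(a). By the minimality of $\epsilon$, its volume is less than $|E_s|/2$. Hence $\tau_s(y)\geq(c_1\epsilon)^2|E_s|/2$ on $(w_0,w_0+c_1\epsilon)$. Since $|E_s|\leq\Phi_r(p)e^{-s}$, we have on this interval
$$
\log\tau_s(y)+2ps-f_0(y)\geq-\log|E_s|-(n+1)\log s-C\geq s/2,
$$
provided $s_0$ is large. There we put $f=f_0+s/2$.

For the second change let
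$$
\kappa=\frac{w_0}{4\sum(k+1)w_k},\qquad y_0=\kappa X/m_0\leq w_0/4 .
$$
On $(0,y_0)$ we put $f=(s/s')\log G(s')+\log(w_0/4)$, as Lemma \ref{extra}(b) permits.

Whether or not the first change was made, \eqref{linear} now gives
$$
X\Big((1-\kappa)\log G(s)+\kappa\frac s{s'}\log G(s')\Big)+(n-1)Y\log\frac1\epsilon+\frac{m_1c_1}2(\epsilon s-1)\leq C.
$$
Write $\log(1/\epsilon)=\log s-\log(\epsilon s)$. The term that is linear in $\epsilon s\geq1$ dominates $(n-1)Y\log(\epsilon s)$ up to an additive constant. So the last two terms on the left add up to at least $(n-1)Y\log s-C$, and division by $X$ finishes the proof.
\end{proof}

\subsection{Almost extremal functions}

For large $s$ we consider $u=u_{\rho,\alpha,\beta}$, where
$$
(1-\rho^2)(1-2/s)=1-r^2,\qquad\beta=\frac{\log s}s,
$$
and $\alpha$ is chosen so that \eqref{exint} equals $\Phi_r(p)$. Then $u\in\F$. The right hand side of \eqref{exint} is smooth near $(\rho,\alpha,\beta)=(r,p,0)$. At that point its derivatives in $\alpha$ and $\beta$ are $-\sum(k+1)w_kd_k^{-2}$ and $-(n-1)\sum w_kd_k^{-2}$. Since $r-\rho$ and $\beta^2$ are $O(1/s)$, the implicit function theorem gives
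$$
\alpha+(n-1)\beta=p+\gamma\beta+O(1/s).
$$
On $\Omega(s)$ we have $|\zeta_1|\leq e^{-s/2}$ and $|\zeta|^2\leq1/s$. By \eqref{moebius} it follows that $\Omega(s)\subset rB$ when $s$ is large. The first term of \eqref{exvol} then shows that, for this function,
\be\label{lower}
G(t)\geq w_0\exp\big(-(\gamma\log s+C)\,t/s\big),\qquad t\geq s.
\ee

\subsection{End of the proof of Theorem \ref{uniform}}

Proposition \ref{two} with $s'=s$, together with the trivial bound $G(t)\leq e^{pt}$, gives
\be\label{upper}
G(t)\leq C_0t^{-\gamma},\qquad t\geq1.
\ee
The lower bound in \eqref{envelope} is \eqref{lower} with $t=s$ when $t$ is large, and follows for the remaining $t$ by monotonicity. This proves \eqref{envelope}. For the other statements we use
$$
\int_{rB}e^{-(p-\delta)u}=|rB|+(p-\delta)\int_0^\infty e^{-\delta t}G(t)dt .
$$

Suppose first that $\gamma<1$. It is enough to consider small $\delta$. Integrating \eqref{lower} with $s=1/\delta$ we get the lower bound in \eqref{blowup}. In particular $\int_{rB}e^{-pu}$ is unbounded over $\F$. If $\gamma=0$ the upper bound follows from \eqref{upper}.

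If $0<\gamma<1$, write $G(t)=C_0t^{-\gamma}e^{-\Delta(t)}$ with $0\leq\Delta\leq\infty$. For $s_0\leq N\leq s\leq s'\leq2N$, Proposition \ref{two} gives
$$
\max(\Delta(s),\Delta(s'))\geq\kappa\gamma\Big(\log s-\frac s{s'}\log s'\Big)-C
\geq\kappa\gamma\,\frac{s'-s}{2N}\log N-C' .
$$
So for $x\geq0$ the subset of $[N,2N]$ where $\Delta\leq x$ has diameter at most $C(1+x)N/\log N$. Integrating this against $e^{-x}dx$ we find
$$
\int_N^{2N}G(t)dt\leq C N^{1-\gamma}/\log N .
$$
We multiply by $e^{-\delta N}$ and sum over $N=2^is_0$. The sum is $O(\delta^{\gamma-1}/\log(1/\delta))$, which proves \eqref{blowup}.

If $\gamma>1$, then $\int_0^\infty G$ is bounded by \eqref{upper}. Suppose finally that $\gamma=1$. Let $s_1\geq s_0$ be a large constant, and call $s\geq s_1$ a high level if $G(s)\geq s^{-1-\kappa/2}$. If there are no high levels we are done. If $s$ is high and $t\geq s$, Proposition \ref{two} gives $G(t)^{\kappa s/t}\leq Cs^{-\kappa/2}$. For $s_1$ large enough this implies $G(t)\leq s^{-t/(3s)}$, so
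$$
\int_{3s}^\infty G(t)dt\leq3/\log s .
$$
Choose a high level $s$ less than twice the infimum of all high levels. Then $G(t)\leq t^{-1-\kappa/2}$ for $s_1\leq t\leq s/2$, and by \eqref{upper} the integral of $G$ over $[s/2,3s]$ is at most $C_0\log6$. Hence $\int_0^\infty G$ is bounded over $\F$ in this case too.
\qed

\subsection{Other hypotheses and other domains}

Since $g_a$ gives equality in \eqref{vol} at every level, Theorem \ref{volume} also yields the best exponent when $e^{-u}$ in the hypothesis is replaced by another increasing function of $-u$. For instance, integrating \eqref{vol} in $t$ we get, for $|a|=r>0$, the sharp inequality
$$
c_a(u)\int_B|u|\geq\sum_k\frac{w_k(r)}{k+1}=\frac{(1-r^2)-(1-r^2)^{n+1}}{nr^2}.
$$
In a general bounded pseudoconvex domain, \eqref{vol} is strictly stronger than \eqref{guan} unless $K(\cdot,a)$ is constant. We do not claim that it is sharp there, and we do not know the optimal exponent even for the polydisc.

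\end{document}
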